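\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\wt}{\mathrm{wt}\,}
\newcommand{\res}{\mathrm{Res}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Recovering modules for higher level Zhu algebras]{Recovering modules for higher level Zhu algebras from their induced modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a vertex operator algebra and $U$ a module for its level $n$ Zhu algebra $A_n(V)$. Barron, Vander Werf, and Yang proved that $\Omega_n/\Omega_{n-1}(L_n(U))\cong U$ if no nonzero submodule of $U$ factors through $A_{n-1}(V)$. We decompose $\Omega_n/\Omega_{n-1}(L_n(U))$ for arbitrary $U$ and settle the converse. The converse holds for all $U$ if $V_n$ generates $V$ as an ideal, hence at every level $n\geq2$ if the central charge is nonzero. It holds for all $V$ and $n$ if $U$ is indecomposable, Noetherian, or Artinian. It is false in general, and we determine exactly for which $V$ and $n$ it fails. For strongly finitely generated $V$, we deduce that all indecomposable modules not factoring through $A_{n-1}(V)$ are recovered if and only if $A_{n-1}(V)$ splits off from $A_n(V)$. We show that this happens at every level for an irrational $C_2$-cofinite vertex operator algebra of central charge $-6$.
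\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the question of when a module for a higher level Zhu algebra can be recovered from the vertex operator algebra module that it induces. Zhu \cite{Z} attached to a vertex operator algebra $V$ an associative algebra $A_0(V)$ which acts on the lowest degree subspaces of $\N$-gradable $V$-modules. Dong, Li, and Mason \cite{DLM} extended this to a tower of algebras $A_n(V)$, $n\in\N$. They also defined a functor $L_n$ from $A_n(V)$-modules to $\N$-gradable $V$-modules and a functor $\Omega_n/\Omega_{n-1}$ in the opposite direction. We write
\[
F_n(U)=\Omega_n/\Omega_{n-1}(L_n(U)).
\]
Theorem 4.2 of \cite{DLM} asserts that $F_n(U)\cong U$ whenever $U$ does not factor through $A_{n-1}(V)$. Barron, Vander Werf, and Yang found a counterexample and proved the following corrected statement \cite[Theorem 3.1]{BVY}. If $T(U)$ denotes the largest submodule of $U$ that factors through $A_{n-1}(V)$, then
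\begin{equation}\label{BVY}
T(U)=0\quad\Longrightarrow\quad F_n(U)\cong U .
\end{equation}
This is the form in which the theorem is currently used; see \cite{AB}, \cite{BFOY}.

The closest subsequent work is that of H.~Huang \cite{H}, who extended (\ref{BVY}) to positive characteristic and showed that the kernel of the canonical map $U\to F_n(U)$ is $T(U)$. Thus that particular map is an isomorphism exactly when $T(U)=0$. This leaves open what $F_n(U)$ is when $T(U)\neq0$, and whether it can still be isomorphic to $U$. The difficulty is that the canonical map has a cokernel, coming from degrees greater than $n$, which may make up for the kernel.

In this paper, we decompose $F_n(U)$ for every $U$ into $n+1$ summands attached to the layers of a natural filtration of $U$ (Theorem \ref{decomp}). We then prove that
\[
F_n(U)\cong U\quad\Longleftrightarrow\quad T(U)=0
\]
in each of the following situations (Theorem \ref{mainthm} and Corollary \ref{finite}):
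\begin{itemize}
\item $U$ is arbitrary and $V_n$ generates $V$ as an ideal. This covers every $n\geq 2$ if $V$ has nonzero central charge, or is simple with $\omega\neq0$.
\item $U$ and $n$ are arbitrary and $A_0(V)$ is finite dimensional.
\item $V$ and $n$ are arbitrary and $U$ is indecomposable, Noetherian, or Artinian.
\item $V$ is strongly finitely generated and $U$ is finitely generated.
\end{itemize}
With no hypothesis at all the equivalence is false, already for the Virasoro vertex operator algebra at level one. Theorem \ref{exceptions} determines all pairs $(V,n)$ for which it fails, in terms of an explicit ideal $I_n$ of the level zero algebra $A_0(V)$. For strongly finitely generated $V$, it fails if and only if the powers of $I_n$ never stabilize.

It was observed in \cite{BVY} that the original assertion of \cite{DLM} is correct for indecomposable modules if $A_{n-1}(V)$ is a direct summand of $A_n(V)$. We prove the converse for strongly finitely generated $V$ (Theorem \ref{split}). One might expect a $C_2$-cofinite vertex operator algebra with this property at all levels to be rational. Theorem \ref{c-6} shows that this is not so, even if it is simple, self-contragredient, and of CFT type.

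Our arguments use products of modes passing from degree $n$ to degree zero and back. Such products underlie the bimodules of Dong and Jiang \cite{DJ} and the mode transition algebras of Damiolini, Gibney, and Krashen \cite{DGK1}. The ideals of $A_0(V)$ that they generate are studied in \cite{DGK2}. We identify these ideals using Li's vacuum-like vectors \cite{Li}, and deduce that the conformal element can have only one eigenvalue on $T(F_n(U))$.

The paper is organized as follows. In Section 2, we recall the algebras and functors and prove some lemmas. Section 3 contains the main results. In Section 4, we compute $F_1$ in closed form for the Virasoro vertex operator algebra, and give a lattice example and the example of central charge $-6$.

\section{The algebras $A_n(V)$, the functors $\Omega_n$ and $L_n$, and the ideals $K_n$ and $I_n$}

Let $V=\coprod_{k\in\Z}V_k$ be a vertex operator algebra over $\C$, as in \cite{LL}, with vacuum $\one$ and conformal element $\omega$. By a {\it graded module} we mean an $\N$-gradable weak $V$-module with a chosen grading $W=\coprod_{k\in\N}W(k)$. We allow $W(0)=0$. Modules for associative algebras are unital left modules of any dimension.

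For homogeneous $a\in V$ and $p\in\Z$, let $a\{p\}=a_{\wt a-1-p}$ be the mode of degree $p$. We extend this notation linearly in $a$, and put $o(a)=a\{0\}$. Then
\begin{equation}\label{L0}
L(0)\,a\{p\}=a\{p\}\,(L(0)+p).
\end{equation}
For a subset $S$ of a graded module $W$, let $D_pS$ be the span of the vectors $a\{p\}s$ with $a\in V$ and $s\in S$. Set
\[
\Omega_m(W)=\{w\in W\mid D_pw=0\text{ for all }p<-m\}.
\]
This is a graded subspace. It contains $W(k)$ for $k\leq m$, and is zero for $m<0$.

\begin{defn}[\cite{Z}, \cite{DLM}]
For $n\in\N$, the {\it level $n$ Zhu algebra} is $A_n(V)=V/O_n(V)$, where $O_n(V)$ is spanned by $(L(-1)+L(0))V$ and the vectors
\[
\res_z\, z^{-2n-2}(1+z)^{\wt a+n}Y(a,z)b,
\]
for $a,b\in V$ with $a$ homogeneous. Its product is induced by
\[
a*_nb=\sum_{m=0}^n(-1)^m\binom{m+n}{n}\res_z\, z^{-n-m-1}(1+z)^{\wt a+n}Y(a,z)b .
\]
\end{defn}

We write $[a]$ for the class of $a$. By \cite[Sections 2 and 3]{DLM}, the algebra $A_n(V)$ is associative with identity $[\one]$, and $[\omega]$ is central. The map $\theta=e^{L(1)}(-1)^{L(0)}$ induces an anti-automorphism of $A_n(V)$, and $\Omega_n(W)$ is an $A_n(V)$-module via $[a]\mapsto o(a)$. For $n\geq1$, the identity of $V$ induces an algebra surjection $A_n(V)\to A_{n-1}(V)$, whose kernel we denote by $K_n$.

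For an $A_n(V)$-module $U$ and $0\leq j\leq n$, let $U_j$ be the submodule of vectors annihilated by $O_j(V)$. It is the largest submodule that factors through $A_j(V)$. Thus
\[
0=U_{-1}\subset U_0\subset\cdots\subset U_n=U,\qquad T(U)=U_{n-1}=\{u\in U\mid K_nu=0\}.
\]

We will use the following form of associativity \cite[Proposition 4.5.7]{LL}, \cite[Remark 3.3]{DLM}. Given $a,b\in V$ and $p,q,m\in\Z$, there is $v\in V$ such that
\begin{equation}\label{assoc}
a\{p\}b\{q\}=v\{p+q\}\quad\text{on $\Omega_m(W)$, for every graded module $W$.}
\end{equation}
Hence $D_pD_qS\subset D_{p+q}S$, the submodule generated by $S$ is $\langle S\rangle=\sum_pD_pS$, and $D_p\Omega_m(W)\subset\Omega_{m+p}(W)$.

The induced module $W=L_n(U)$ of \cite[Section 4]{DLM}, \cite[Section 2]{BVY} is a graded module with the following properties:
\begin{enumerate}
\item[(L1)] $W(n)=U$ as an $A_n(V)$-module.
\item[(L2)] $W$ is generated by $W(n)$.
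\item[(L3)] Every nonzero graded submodule meets $W(n)$ nontrivially. Equivalently, $D_{n-k}w\neq0$ for all nonzero $w\in W(k)$.
\end{enumerate}
The case usually treated is that in which $U$ does not factor through $A_{n-1}(V)$. For general $U$, take the least $j$ with $U=U_j$ and raise the degrees of $L_j(U)$ by $n-j$.

If $W$ satisfies (L2) and $W'$ satisfies (L3), then an $A_n(V)$-homomorphism $\phi:W(n)\to W'(n)$ extends uniquely to a graded homomorphism $W\to W'$. Indeed, the submodule of $W\oplus W'$ generated by the graph of $\phi$ has that graph as its degree $n$ subspace, so it meets $W'$ trivially, and it projects onto $W$. Therefore (L1)--(L3) characterize $L_n(U)$, and $L_n$ and $F_n$ are additive functors.

\begin{lemma}\label{relations}
Let $W$ be a graded module, $0\leq j<n$, and $w\in\Omega_n(W)$. Then
\[
o(O_j(V))w=\sum_{i=j+1}^nD_iD_{-i}w .
\]
In particular, $K_nw=D_nD_{-n}w$.
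\end{lemma}

\begin{proof}
By \cite[Lemma 2.6]{BVY} and its proof, the zero mode of an element of $O_j(V)$ is a locally finite sum of operators $a\{i\}b\{-i\}$ with $i>j$. This gives one inclusion. Conversely, let $i>j$, and use (\ref{assoc}) to choose $v$ with $o(v)=a\{i\}b\{-i\}$ on $\Omega_n$ of every graded module. Then $o(v)$ annihilates $L_j(A_j(V))(j)=A_j(V)$, so $v\in O_j(V)$.
\end{proof}

The next lemma belongs to the theory of vacuum-like vectors of \cite{Li}.

\begin{lemma}\label{vac}
If $w$ is a vector in a graded module and $L(-1)^rw=0$ for some $r\geq1$, then $a_kw=0$ for all $a\in V$ and $k\geq0$. In particular, $L(-1)w=L(0)w=0$.
\end{lemma}

\begin{proof}
Otherwise, fix $a$ for which the largest $k$ with $a_kw\neq0$ is nonnegative. From $a_mL(-1)=L(-1)a_m+ma_{m-1}$, we see that the largest $m$ with $a_mL(-1)w\neq0$ is $k+1$. By induction, $a_{k+r}L(-1)^rw\neq0$, a contradiction.
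\end{proof}

\begin{defn}
For $n\geq1$, let $\langle V_n\rangle$ be the submodule, or equivalently the ideal, of $V$ generated by $V_n$. Let $I_n$ be the image in $A_0(V)$ of $\langle V_n\rangle+\coprod_{k\neq0}V_k$.
\end{defn}

Clearly $I_n$ has finite codimension in $A_0(V)$ and contains $[\omega]$.

\begin{lemma}\label{ideal}
Let $n\geq1$. Then $I_n$ is a two-sided ideal, and
\[
I_nx=D_{-n}D_nx
\]
for every graded module $W$ and $x\in\Omega_0(W)$. We have $I_n=A_0(V)$ if and only if $\langle V_n\rangle=V$. If $n\geq2$, then $\omega\in\langle V_n\rangle$.
\end{lemma}

\begin{proof}
For $a,b\in V$, choose $v$ as in (\ref{assoc}) with $o(v)=a\{-n\}b\{n\}$ on $\Omega_0$ of every graded module. Let $I$ be the span of the resulting classes $[v]\in A_0(V)$, so that $Ix=D_{-n}D_nx$. In $L_0(A_0(V))$ we have $I=D_{-n}D_n[\one]$. This space contains $D_0D_{-n}D_n[\one]=A_0(V)I$ and $D_{-n}D_nD_0[\one]=IA_0(V)$, so $I$ is an ideal. We show that $I=I_n$.

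Let $\overline V=V/\langle V_n\rangle$. A vector of weight $k<n$ in $\overline V$ is annihilated by $L(-1)^{n-k}$, and hence by $L(0)$, by Lemma \ref{vac}. So $\overline V_k=0$ for all nonzero $k\leq n$. In particular, $\omega\in\langle V_n\rangle$ if $n\geq2$. Moreover $\overline\one\in\Omega_0(\overline V)$, and for $v\in V$ the vector $o(v)\overline\one$ is the image of the weight zero component of $v$. Thus $I_n$ is the annihilator of $\overline\one$, and it equals $A_0(V)$ exactly when $\overline V=0$. Since $D_n\overline\one=0$, we get $I\subset I_n$.

Now let $X=A_0(V)/I$ and $M=L_0(X)$. Then $D_{-n}M(n)=IX=0$, so $M(n)=0$ by (L3). By Lemma \ref{vac}, each $x\in X$ is vacuum-like. Hence $a\mapsto a_{-1}x$ is a $V$-module homomorphism $V\to M$, and $Y(a,z)x=e^{zL(-1)}a_{-1}x$; see \cite[Section 4.7]{LL}. This homomorphism sends $V_k$ into $M(k)$. So $o(a)x=0$ if $a\in\langle V_n\rangle$ or $\wt a<0$. Also $o(a)x=a_{\wt a-1}x=0$ if $\wt a>0$. Therefore $I_nX=0$, that is, $I_n\subset I$.
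\end{proof}

Since $L(2)\omega=\frac c2\one$, it follows that $\langle V_n\rangle=V$ for all $n\geq2$ if the central charge $c$ is nonzero. The same is true if $V$ is simple and $\omega\neq0$.

The following lemma is the key to our main theorem.

\begin{lemma}\label{key}
Let $n\geq1$, let $W$ be a graded module, and let $Q=\Omega_n/\Omega_{n-1}(W)$. Then $[\omega]$ acts on $T(Q)$ as the scalar $n$. If $\langle V_n\rangle=V$, then $T(Q)=0$.
\end{lemma}

\begin{proof}
A vector of $\Omega_n(W)$ lies in $\Omega_{n-1}(W)$ if and only if it is annihilated by $D_{-n}$. Let $w\in\Omega_n(W)$ represent an element of $T(Q)$. Since $D_{-n}w\subset\Omega_0(W)$, Lemmas \ref{relations} and \ref{ideal} give
\[
0=D_{-n}K_nw=D_{-n}D_nD_{-n}w=I_nD_{-n}w .
\]
If $\langle V_n\rangle=V$, this says that $D_{-n}w=0$, so $w\in\Omega_{n-1}(W)$. In any case $[\omega]\in I_n$, so $D_{-n}(L(0)-n)w=L(0)D_{-n}w=0$ by (\ref{L0}). Thus $(L(0)-n)w\in\Omega_{n-1}(W)$.
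\end{proof}

We call $V$ {\it strongly finitely generated} if there are homogeneous $a^1,\dots,a^s$ of positive weight such that the vectors $a^{i_1}_{-k_1}\cdots a^{i_r}_{-k_r}\one$, with $r\geq0$ and $k_1,\dots,k_r\geq1$, span $V$. For $n=0$, the next lemma is due to J.~Liu \cite{Liu}.

\begin{lemma}\label{noeth}
If $V$ is strongly finitely generated, then every $A_n(V)$ is left and right Noetherian.
\end{lemma}

\begin{proof}
Let $W=L_n(A_n(V))$ and $e=[\one]\in W(n)$. A {\it word} is a product $x=a^{i_1}\{p_1\}\cdots a^{i_r}\{p_r\}$. Its degree is $\sum p_l$ and its weight is $\sum\wt a^{i_l}$. By the iterate formula and induction, if $v\in V_k$ and $w\in W$, then $v\{p\}w$ is a finite linear combination of vectors $xw$ with $x$ of degree $p$ and weight at most $k$. We have $\wt(a_jb)<\wt a+\wt b$ for $j\geq0$. So by the commutator formula, permuting the letters of $x$ changes $xw$ by a combination of vectors $x'w$ with $x'$ of the same degree and smaller weight.

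Filter $A_n(V)=W(n)$ by the spans of the vectors $xe$ with $x$ of degree zero and weight at most $k$, for $k\in\N$. Right multiplications on $A_n(V)$ extend to endomorphisms of $W$, so $(xe)*_n(x'e)=xx'e$. Thus we have an exhaustive algebra filtration whose associated graded algebra is commutative.

Reorder each word so that the letters of degree zero are on the left and those of negative degree are on the right. If the latter have total degree less than $-n$, the word annihilates $e$. Only finitely many products of letters of nonzero degree remain. So the associated graded algebra is a finitely generated module over the subalgebra generated by the symbols of $[a^1],\dots,[a^s]$. It is therefore Noetherian, and so is $A_n(V)$.
\end{proof}

\section{Main results}

Throughout this section $n\geq1$. We begin with the structure of $F_n(U)$ for an arbitrary module $U$. Part (i) below contains the computation of the kernel in \cite{H}, and parts (i) and (ii) together give (\ref{BVY}).

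\begin{thm}\label{decomp}
Let $U$ be any $A_n(V)$-module, and let $F_n^j(U)$ be the subspace of $F_n(U)$ of degree $2n-j$. Then
\[
F_n(U)=F_n^0(U)\oplus\cdots\oplus F_n^n(U)
\]
as $A_n(V)$-modules, and the following hold for $0\leq j\leq n$.
\begin{enumerate}
\item[(i)] $F_n^n(U)=U/T(U)$.
\item[(ii)] If $f$ is a polynomial with $f([\omega])U_j=0$, then $f([\omega]-n+j)F_n^j(U)=0$. In particular, $F_n^j(U)=0$ if $U_j=0$.
\item[(iii)] Suppose that $j=0$ or $\langle V_j\rangle=V$. Then $F_n^j(U)$ has a submodule isomorphic to $L_j(U_j/U_{j-1})(n)$, and the quotient by it factors through $A_{n-1}(V)$. If also $\langle V_n\rangle=V$, then $F_n^j(U)=0$ if and only if $U_j=U_{j-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
For a graded module $W$ and $d\in\Z$, let $W^{[d]}$ be the largest graded submodule that vanishes in all degrees less than $d$. Since $\langle w\rangle=\sum_pD_pw$, we have
\begin{equation}\label{filtration}
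W^{[d]}(k)=\Omega_{k-d}(W)\cap W(k).
\end{equation}
So the degree $k$ subspace of $\Omega_n/\Omega_{n-1}(W)$ is $W^{[k-n]}(k)/W^{[k-n+1]}(k)$.

Now let $W=L_n(U)$. Then $W^{[d]}=W$ for $d\leq0$, and $W^{[n+1]}=0$ by (L3). Hence only the degrees $n\leq k\leq2n$ occur, which gives the decomposition. Let $G^j$ be the module $W^{[n-j]}/W^{[n-j+1]}$ with its degrees lowered by $n-j$. Then $F_n^j(U)=G^j(n)$.

We claim that
\begin{equation}\label{layers}
W^{[n-j]}(n)=\Omega_j(W)\cap U=U_j .
\end{equation}
This is clear for $j=n$. For $j<n$, Lemma \ref{relations} shows that $u\in U_j$ if and only if $D_iD_{-i}u=0$ for all $i>j$. By (L3), this means that $D_{-i}u=0$ for all $i>j$, as claimed. Thus $G^j(j)=U_j/U_{j-1}$, and the case $j=n$ is (i).

Suppose that $f([\omega])U_j=0$, and let $w\in W^{[n-j]}(k)$. By (\ref{L0}) and (\ref{layers}),
\[
D_{n-k}f(L(0)+n-k)w=f(L(0))D_{n-k}w\subset f([\omega])U_j=0 .
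\]
So (L3) gives
\begin{equation}\label{weights}
f(L(0)+n-k)\,W^{[n-j]}(k)=0\quad\text{for all }k.
\end{equation}
Taking $k=2n-j$ proves (ii).

For (iii), write $G=G^j$. By the maximality of $W^{[n-j+1]}$, every nonzero graded submodule $N$ of $G$ has $N(0)\neq0$. We have $N(0)=D_{-j}D_jN(0)$, trivially if $j=0$ and by Lemma \ref{ideal} otherwise. Hence $N(j)\neq0$. It follows that $G'=\langle G(j)\rangle$ contains $G(0)$ and is isomorphic to $L_j(U_j/U_{j-1})$. Moreover,
\[
K_nG(n)=D_nD_{-n}G(n)\subset D_nG(0)\subset G'(n).
\]
This proves the first assertion. We have also seen that $G=0$ if and only if $G(j)=0$. If $\langle V_n\rangle=V$, the same argument shows that $G=0$ if and only if $G(n)=0$.
\end{proof}

The submodule in (iii) can be proper; see Section \ref{lattice}.

\begin{lemma}\label{extra}
Suppose that $T(U)\neq0$ and that $[\omega]$ acts on $T(U)$ as the scalar $n$. Then $F_n(U)=U/T(U)\oplus E$, where $E\neq0$, $T(E)=0$, and $[\omega]-n$ is invertible on $E$.
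\end{lemma}

\begin{proof}
Let $E=\bigoplus_{j<n}F_n^j(U)$. By Theorem \ref{decomp}(ii), $[\omega]$ acts on $F_n^j(U)$ as $2n-j$ for $j<n$. So $[\omega]-n$ is invertible on $E$, and $T(E)=0$ by Lemma \ref{key}.

Let $W=L_n(U)$. Since $W^{[1]}(n)=T(U)\neq0$, the least $d$ with $W^{[1]}(d)\neq0$ satisfies $1\leq d\leq n$. Then $W^{[d]}=W^{[1]}$, so $G^{n-d}(0)=W^{[1]}(d)$ is nonzero. By (\ref{weights}), $L(0)$ acts on it as $d\neq0$. Lemma \ref{vac} now shows that $L(-1)^n$ maps it injectively into $G^{n-d}(n)=F_n^{n-d}(U)$. Hence $E\neq0$.
\end{proof}

We now prove our main theorem.

\begin{thm}\label{mainthm}
Let $U$ be an $A_n(V)$-module. Assume any one of the following:
\begin{enumerate}
\item[(a)] $\langle V_n\rangle=V$; for instance, $n\geq2$ and $V$ has nonzero central charge.
\item[(b)] $U$ is indecomposable, Noetherian, or Artinian.
\item[(c)] $V$ is strongly finitely generated and $U$ is finitely generated.
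\end{enumerate}
Then $\Omega_n/\Omega_{n-1}(L_n(U))\cong U$ if and only if no nonzero submodule of $U$ factors through $A_{n-1}(V)$.
\end{thm}

\begin{proof}
One direction is (\ref{BVY}). Suppose that $F_n(U)\cong U$ and $T(U)\neq0$. In case (a), this contradicts Lemma \ref{key}.

In general, Lemma \ref{key} shows that $[\omega]$ acts on $T(U)\cong T(F_n(U))$ as $n$. Write $\rho(U)=U/T(U)$. By Lemma \ref{extra}, $U\cong\rho(U)\oplus E$ with $E\neq0$ and $\rho(E)=E$. Since $\rho$ is an additive functor,
\[
\rho^r(U)\cong\rho^{r+1}(U)\oplus E\quad\text{for all }r\in\N .
\]
So there are decompositions $U=U^1\oplus E^1$, $U^1=U^2\oplus E^2$, and so on, with every $E^r\cong E$. Thus $U$ is decomposable, the chain $E^1\oplus\cdots\oplus E^r$ is strictly increasing, and the chain $U^r$ is strictly decreasing. This contradicts (b). Finally, (c) implies (b) by Lemma \ref{noeth}.
\end{proof}

The next theorem determines when the converse of (\ref{BVY}) has exceptions. For an $A_0(V)$-module $X$, let $t(X)=\{x\in X\mid I_nx=0\}$.

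\begin{thm}\label{exceptions}
Consider the following conditions on $V$ and $n$.
\begin{enumerate}
\item There is an $A_n(V)$-module $U$ with $T(U)\neq0$ and $F_n(U)\cong U$.
\item There is an $A_0(V)$-module $X$ with $t(X)\neq0$ and $X/t(X)\cong X$.
\item $I_n^{r+1}\neq I_n^r$ for all $r\in\N$.
\end{enumerate}
Conditions {\rm(1)} and {\rm(2)} are equivalent, and they imply {\rm(3)}. All three are equivalent if $I_n/I_n^2$ is finite dimensional, in particular if $V$ is strongly finitely generated.
\end{thm}

\begin{proof}
We use the auxiliary condition
\begin{enumerate}
\item[(2$'$)] There is an $A_n(V)$-module $Z$ with $T(Z)\neq0$ and $Z/T(Z)\cong Z$.
\end{enumerate}

(1)$\Rightarrow$(2$'$). By Lemmas \ref{key} and \ref{extra}, $[\omega]-n$ annihilates $T(U)$, and $U\cong U/T(U)\oplus E$ with $[\omega]-n$ invertible on $E$. Let $Z$ be the generalized eigenspace of $[\omega]$ in $U$ for the eigenvalue $n$. Then $T(Z)=T(U)$, and taking generalized eigenspaces in the isomorphism gives $Z\cong Z/T(Z)$.

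(2$'$)$\Rightarrow$(1). The module $Z\cong Z/T(Z)$ is a direct summand of $F_n(Z)$, so $[\omega]$ acts on $T(Z)$ as $n$, by Lemma \ref{key}. By Lemma \ref{extra}, $F_n(Z)\cong Z\oplus E$ with $T(E)=0$. We apply the Eilenberg swindle. Let $E^{(\N)}$ be a countably infinite direct sum of copies of $E$, and let $U=Z\oplus E^{(\N)}$. By (\ref{BVY}),
\[
F_n(U)\cong Z\oplus E\oplus E^{(\N)}\cong U .
\]

(2)$\Leftrightarrow$(2$'$). We treat both directions at once. Let $\{i,j\}=\{0,n\}$, and put $H_0=I_n$ and $H_n=K_n$. Write $t$ also for $T$. By Lemmas \ref{relations} and \ref{ideal}, in any graded module
\[
H_iw=D_{i-j}D_{j-i}w\quad\text{for $w$ of degree $i$,}
\]
and likewise with $i$ and $j$ interchanged. Let $X$ be an $A_i(V)$-module with $t(X)\neq0$ and $X/t(X)\cong X$. Put $W=L_i(X)$ and $X'=W(j)$. The spaces
\[
N(k)=\{w\in W(k)\mid D_{i-k}w\subset t(X)\}
\]
form a graded submodule $N$ with $N(i)=t(X)$. By (L1)--(L3), $W/N\cong L_i(X/t(X))\cong W$. For $w\in X'$, we have
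\[
H_iD_{i-j}w=D_{i-j}D_{j-i}D_{i-j}w=D_{i-j}H_jw .
\]
So $N(j)=t(X')$ by (L3), and $X'/t(X')\cong X'$. Since $t(X/t(X))\neq0$, there is $x\in X$ with $0\neq H_ix\subset t(X)$. Then $D_{j-i}x$ is a nonzero subspace of $N(j)$, so $t(X')\neq0$.

(2)$\Rightarrow$(3). Write $I=I_n$, and let $X_r=\{x\in X\mid I^rx=0\}$. Then $X_{r+1}/X_r=t(X/X_r)$. By induction, $X/X_r\cong X$ for all $r$. Hence $X_{r+1}\neq X_r$, and so $I^{r+1}\neq I^r$.

(3)$\Rightarrow$(2), when $\dim I/I^2<\infty$. Each $I^r/I^{r+1}$ with $r\geq1$ is a quotient of a tensor power of $I/I^2$, so all powers of $I$ have finite codimension. Imitating the Ratliff--Rush closure of commutative algebra, define ideals
\[
J_r=\{a\in A_0(V)\mid I^sa\subset I^{r+s}\text{ for all sufficiently large }s\}.
\]
Then $I^r\subset J_r$, $J_{r+1}\subset J_r$, and $J_0=A_0(V)$. By (3), $[\one]\notin J_1$.

We claim that $a\in J_r$ if and only if $Ia\subset J_{r+1}$. The forward implication is immediate. Suppose that $Ia\subset J_{r+1}$, and let $b_1,\dots,b_m$ span $I$ modulo $I^{r+1}$. For large $s$, we have $I^sb_la\subset I^{r+1+s}$ for all $l$. Hence $I^{s+1}a\subset I^{r+1+s}$, and $a\in J_r$.

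Thus $t(A_0(V)/J_{r+1})=J_r/J_{r+1}$. The module $X=\bigoplus_{r\geq1}A_0(V)/J_r$ therefore has $t(X)\supset A_0(V)/J_1\neq0$ and
\[
X/t(X)\cong\bigoplus_{r\geq0}A_0(V)/J_r\cong X .
\]

Finally, if $V$ is strongly finitely generated, then $I/I^2$ is a finitely generated module over the finite dimensional algebra $A_0(V)/I$, by Lemma \ref{noeth}.
\end{proof}

\begin{cor}\label{finite}
If $A_0(V)$ is finite dimensional, then for all $n\geq1$ and all $A_n(V)$-modules $U$, we have $F_n(U)\cong U$ if and only if $T(U)=0$.
\end{cor}

\begin{proof}
Condition (3) of Theorem \ref{exceptions} fails.
\end{proof}

For the opposite composition of the functors, \cite[Theorem 3.11]{BVY} gives sufficient conditions for recovering a graded module. We obtain a necessary and sufficient one.

\begin{cor}
Suppose that $\langle V_n\rangle=V$, and let $W$ be a graded module. Then $L_n(\Omega_n/\Omega_{n-1}(W))\cong W$ as graded modules if and only if $W$ is generated by $W(n)$ and $\Omega_0(W)=W(0)$.
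\end{cor}

\begin{proof}
By (\ref{filtration}), $\Omega_0(W)=W(0)$ if and only if $W^{[1]}=0$. Let $Q=\Omega_n/\Omega_{n-1}(W)$. Then $T(Q)=0$ by Lemma \ref{key}, so $L_n(Q)^{[1]}=0$ by (\ref{layers}) and (L3). Thus the conditions are necessary. Conversely, if $W^{[1]}=0$, then $Q=W(n)$ by (\ref{filtration}). Every nonzero graded submodule $N$ has $0\neq N(0)=D_{-n}D_nN(0)$, so $W$ satisfies (L3). If it also satisfies (L2), then $W\cong L_n(Q)$.
\end{proof}

We can now say when Theorem 4.2 of \cite{DLM} holds, as originally stated, for all indecomposable modules. The implication (2)$\Rightarrow$(1) below is contained in \cite[Corollary 3.2]{BVY}.

\begin{thm}\label{split}
Suppose that $K_n$ is finitely generated as a right ideal, as is the case if $V$ is strongly finitely generated. The following are equivalent.
\begin{enumerate}
\item $F_n(U)\cong U$ for every indecomposable $A_n(V)$-module $U$ that does not factor through $A_{n-1}(V)$.
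\item $K_n$ is generated by a central idempotent, so that $A_n(V)\cong A_{n-1}(V)\oplus K_n$ as algebras.
\end{enumerate}
\end{thm}

\begin{proof}
If $K_n$ is generated by a central idempotent $e$, then $U=eU\oplus T(U)$. So (2) implies (1), by (\ref{BVY}).

Assume (1). We first show that $x\in K_nx$ for all $x\in K_n$. If not, choose a left ideal $P$ maximal subject to $K_nx\subset P$ and $x\notin P$, and let $U=A_n(V)/P$. Every nonzero submodule of $U$ contains $x+P$, so $U$ is indecomposable. Since $xU\neq0$, it does not factor through $A_{n-1}(V)$. But $0\neq x+P\in T(U)$, so $F_n(U)\not\cong U$ by Theorem \ref{mainthm}(b). This contradicts (1).

Let $x_1,\dots,x_r$ generate $K_n$ as a right ideal. Choose $e_1,\dots,e_r\in K_n$ successively so that $(1-e_l)\cdots(1-e_1)x_l=0$, and define $e\in K_n$ by $1-e=(1-e_r)\cdots(1-e_1)$. Then $e$ is a left identity for $K_n$. The anti-automorphism $\theta$ preserves $K_n$, so $\theta(e)$ is a right identity. Hence $e=e\theta(e)=\theta(e)$ is a two-sided identity for $K_n$. For $a\in A_n(V)$ we get $ae=eae=ea$, which proves (2).
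\end{proof}

\begin{rema}
Theorem \ref{decomp}, Theorem \ref{mainthm}(b), and the equivalence of (1) and (2) in Theorem \ref{exceptions} hold for every vertex operator algebra. We do not know whether the finiteness hypotheses on $V$ can be removed from Theorem \ref{mainthm}(c), from the implication (3)$\Rightarrow$(1) of Theorem \ref{exceptions}, or from Theorem \ref{split}.
\end{rema}

We record a simple criterion for splitting at all levels, for use in Section \ref{triplet}.

\begin{prop}\label{gap}
Suppose that $f([\omega])=0$ in $A_0(V)$, where $f$ is a nonzero polynomial no two of whose roots differ by a nonzero integer. Then the conditions of Theorem \ref{split} hold for all $n\geq1$. Moreover, $L_0$ and $\Omega_0$ are inverse equivalences between $A_0(V)$-modules and $\N$-gradable $V$-modules.
\end{prop}

\begin{proof}
The polynomials $f_k(x)=f(x-k)$, $k\in\N$, are pairwise coprime. By (\ref{L0}), $f_k(L(0))$ annihilates $D_k\Omega_0(W)$ for every graded module $W$. Taking $W=L_n(A_n(V))$ and using Lemma \ref{relations}, we get $f_n([\omega])K_n=0$. By induction, $g=f_0\cdots f_{n-1}$ satisfies $g([\omega])=0$ in $A_{n-1}(V)$. Write $1=rg+sf_n$ with polynomials $r,s$. Then $e=(rg)([\omega])$ is central, lies in $K_n$, and satisfies $(1-e)K_n=0$. This proves the first assertion.

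Let $W$ be any graded module and $w\in\Omega_n(W)$. Then $ew\in D_n\Omega_0(W)$. Also
\[
D_{-n}(1-e)w=s(L(0)+n)f(L(0))D_{-n}w=0,
\]
so $(1-e)w\in\Omega_{n-1}(W)$. By induction on $n$, we obtain $W=\sum_{k\in\N}D_k\Omega_0(W)$. This sum is direct, since the $f_k$ are coprime. It defines a grading that is preserved by all homomorphisms and satisfies (L1)--(L3) at level zero. Hence $W\cong L_0(\Omega_0(W))$, naturally in $W$. Conversely, $\Omega_0(L_0(X))=X$ by (L3).
\end{proof}

\section{Examples: Virasoro, lattice, and triplet vertex operator algebras}

\subsection{The Virasoro vertex operator algebra}

Let $V$ be the universal Virasoro vertex operator algebra of central charge $c$. Put $x=[\omega]$, $y=[L(-2)^2\one]$, and
\[
q_0=y-x^2-2x,\qquad q_1=y-x^2-6x+4=q_0-4(x-1).
\]
By \cite{BVY2} and \cite[Section 4.2]{BVY}, we have $A_1(V)=\C[x,y]/(q_0q_1)$, $K_1=(q_0)$, and $A_0(V)=\C[x]$. Moreover, $q_0$ acts on $\Omega_1(W)$ as $2L(-1)L(1)$.

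Since $V_1=0$, we have $I_1=(x)$. If $c=0$, then $\coprod_{k>0}V_k$ is an ideal, so $I_n=(x)$ for all $n\geq1$. Theorems \ref{mainthm} and \ref{exceptions} therefore show that {\it the converse of {\rm(\ref{BVY})} has exceptions if and only if $n=1$ or $c=0$}.

At level one, $F_1$ can be computed completely. For a $\C[x]$-module $X$, let $X^+$ be the $A_1(V)$-module with the same underlying space, on which $x$ acts as $x+1$ and $q_1$ acts as zero.

\begin{prop}\label{vir}
For every $c$ and every $A_1(V)$-module $U$,
\[
F_1(U)\cong U/U_0\oplus(xU_0)^+,\qquad\text{where }U_0=\{u\in U\mid q_0u=0\}.
\]
\end{prop}

\begin{proof}
Let $W=L_1(U)$, so that $F_1^0(U)=W^{[1]}(2)$. A vector of this space annihilated by $L(1)$ is singular, and so lies in $W^{[2]}=0$. Thus $L(1):W^{[1]}(2)\to U_0$ is injective. Its image contains $L(1)L(-1)U_0=xU_0$.

Conversely, let $w\in W^{[1]}(2)$ and $u=L(1)w$. Multiplication by $q_1$ on $U$ extends to an endomorphism $\phi$ of $W$. Since $q_1U\subset U_0$, we have $\phi(w)\in\langle U_0\rangle(2)=L(-1)U_0$. Applying $L(1)$ gives $q_1u\in xU_0$. But $q_1u=-4(x-1)u$, so $u\in xU_0$.

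Hence $W^{[1]}(2)=L(-1)U_0$, and $L(1)$ maps it bijectively onto $xU_0$. We have $L(1)L(0)=(L(0)+1)L(1)$. On $L(-1)U_0$, the operator $2L(-1)L(1)$ equals $4(L(0)-1)$, so $q_1$ acts as zero.
\end{proof}

Let $S=(\C[x]/(x-1))^+$, a one dimensional module with $S_0=0$. For the modules $U=A_1(V)/(q_0^{k+1},q_1)$ of \cite[Section 4.2.1]{BVY}, the proposition identifies the higher degree terms left undetermined there. They contribute one copy of $S$ to $F_1(U)$, whatever the central charge.

For an explicit exception, let $Z=\C[z,z^{-1}]/\C[z]$, with $x$ acting as $1+z$ and $q_1$ as zero. Then $q_0$ acts as $4z$, so $Z_0=\C z^{-1}$ and $Z/Z_0\cong Z$. Thus $F_1(Z)\cong Z\oplus S$. The module $U=Z\oplus S^{(\N)}$ satisfies $F_1(U)\cong U$, although its nonzero submodule $Z_0$ factors through $A_0(V)$.

\subsection{A subquotient of a lattice vertex operator algebra}\label{lattice}

Consider the even positive definite lattice with basis $\gamma_1,\gamma_2$, where $\langle\gamma_i,\gamma_i\rangle=4$ and $\langle\gamma_1,\gamma_2\rangle=-3$. Let $\pi_\gamma$ be the Fock space of charge $\gamma$. Take the subalgebra $\bigoplus_{i,j\geq0}\pi_{i\gamma_1+j\gamma_2}$ of the lattice vertex operator algebra, and divide by the ideal formed by the summands with $i\geq2$ or $j\geq2$. This gives
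\[
V=\pi_0\oplus\pi_{\gamma_1}\oplus\pi_{\gamma_2}\oplus\pi_{\gamma_1+\gamma_2},
\]
whose summands have lowest weights $0,2,2,1$.

We have $\langle V_1\rangle=V$, and every nonzero submodule contains $\pi_{\gamma_1+\gamma_2}$. So $V=L_1(U)$ for $U=V_1$. The submodule $V^{[1]}$ is the sum of the last three summands, and $U_0=\C e^{\gamma_1+\gamma_2}$. Hence $F_1^0(U)=V^{[1]}(2)$ has dimension $4$, while $L_0(U_0)(1)$ has dimension $2$. The inclusion in Theorem \ref{decomp}(iii) is therefore proper here. The module $U_0\oplus U/U_0$ has the same layers as $U$, but its summand $F_1^0$ has dimension $2$. So $F_n(U)$ is not determined by the layers $U_j/U_{j-1}$ alone.

\subsection{An irrational $C_2$-cofinite algebra that splits at every level}\label{triplet}

Let $\alpha,\beta$ be orthogonal vectors with $\langle\alpha,\alpha\rangle=6$ and $\langle\beta,\beta\rangle=2$. The lattice $\Gamma$ generated by $\alpha$, $\beta$, and $(\alpha+\beta)/2$ is even. Give
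\[
V_\Gamma=(V_{\Z\alpha}\otimes V_{\Z\beta})\oplus(V_{\alpha/2+\Z\alpha}\otimes V_{\beta/2+\Z\beta})
\]
the conformal element $\omega=\frac1{12}\alpha(-1)^2\one+\frac13\alpha(-2)\one+\frac14\beta(-1)^2\one$, of central charge $-6$. Let $\widetilde Q=\res_zY(e^{-\alpha/3},z)$ be the short screening operator. We use the following known facts.
\begin{enumerate}
\item[(T1)] The kernel of $\widetilde Q$ on $V_{\Z\alpha}$ is the triplet algebra $\mathcal W=\mathcal W(3)$. It is simple, $C_2$-cofinite, and of CFT type, with $\mathcal W_1=0$. It has six irreducible modules, of lowest weights $0,-\frac14,-\frac13,\frac74,1,\frac5{12}$ \cite{AM1}.
\item[(T2)] The kernel $\Pi$ of $\widetilde Q$ on $V_{\alpha/2+\Z\alpha}$ is the irreducible $\mathcal W$-module of lowest weight $\frac74$ \cite{AM1}, \cite{AM2}.
\item[(T3)] The fusion product $\Pi\boxtimes\Pi$ is isomorphic to $\mathcal W$ \cite{TW}.
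\end{enumerate}
Since $\langle\alpha/3,\Gamma\rangle\subset\Z$, the kernel of $\widetilde Q$ on $V_\Gamma$ is a vertex operator subalgebra
\[
V=V^0\oplus V^1,\qquad V^0=\mathcal W\otimes V_{\Z\beta},\qquad V^1=\Pi\otimes V_{\beta/2+\Z\beta}.
\]
This algebra is not new. It is one of the simple current extensions of Creutzig, Kanade, and Linshaw \cite[Section 4]{CKL}, who also list modules for them. Our point is the consequence for its Zhu algebras, and we verify directly what is needed.

\begin{thm}\label{c-6}
The vertex operator algebra $V$ is simple, self-contragredient, $C_2$-cofinite, of CFT type, and irrational. Nevertheless, for every $n\geq1$, we have $A_n(V)\cong A_{n-1}(V)\oplus K_n$, and $F_n(U)\cong U$ for every indecomposable $A_n(V)$-module $U$ that does not factor through $A_{n-1}(V)$. Moreover, $L_0$ is an equivalence from $A_0(V)$-modules to $\N$-gradable $V$-modules.
\end{thm}

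\begin{proof}
The $V^0$-modules $V^0$ and $V^1$ are irreducible and nonisomorphic. Since $V_\Gamma$ is simple, $Y(a,z)b\neq0$ for all nonzero $a,b\in V_\Gamma$ \cite[Proposition 11.9]{DL}. So $V^1$ is not an ideal, and $V$ is simple. The lowest weight of $V^1$ is $2$. Hence $V$ is of CFT type, $V_1=(V_{\Z\beta})_1$, and $L(1)V_1=0$. By \cite{Li}, $V$ is self-contragredient. Irreducible modules for the $C_2$-cofinite algebra $V^0$ are $C_2$-cofinite \cite{ABD}, so $V$ is $C_2$-cofinite.

In $V_\Gamma$ we have $L(1)\alpha(-1)\one=-4\cdot\one$. Since $L(1)V_1=0$, there is no $V$-module projection from $V_\Gamma$ onto $V$. Thus $V$ is irrational.

Let $M$ be an irreducible $V$-module. The operator $\beta(0)$ acts semisimply on $M$ with integer eigenvalues. Their parity gives a decomposition $M=M^0\oplus M^1$ with $V^i\cdot M^j\subset M^{i+j}$, indices being taken modulo $2$. Both summands are nonzero, because the simple algebra $V$ acts faithfully. Each is irreducible over $V^0$, because $M=\sum_pD_pw$ for every nonzero $w\in M$. By \cite[Theorem 4.7.4]{FHL},
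\[
M^0=N^0\otimes V_{\Z\beta},\qquad M^1=N^1\otimes V_{\beta/2+\Z\beta},
\]
for irreducible $\mathcal W$-modules $N^0,N^1$, of lowest weights $h_0,h_1$, say.

The lowest weights of $M^0$ and $M^1$ are $h_0$ and $h_1+\frac14$, and they are congruent modulo $\Z$. By (T1), the pair $(h_0,h_1)$ is one of
\[
(0,-\tfrac14),\quad(1,-\tfrac14),\quad(0,\tfrac74),\quad(1,\tfrac74),\quad(-\tfrac13,\tfrac5{12}).
\]
The action of $V^1$ on $M^1$ is a nonzero intertwining operator of type $\binom{M^0}{V^1\,M^1}$. Fusion rules for tensor products are multiplicative \cite[Theorem 2.10]{ADL}, so there is a nonzero intertwining operator of type $\binom{N^0}{\Pi\;N^1}$. If $h_1=\frac74$, then (T3) forces $N^0\cong\mathcal W$. This excludes $(1,\frac74)$. In the remaining cases, the lowest weight of $M$ is $0$ or $-\frac13$.

The algebra $A_0(V)$ is finite dimensional, and its simple modules are the lowest weight spaces of the irreducible $V$-modules \cite{Z}. So the roots of the minimal polynomial of $[\omega]$ lie in $\{0,-\frac13\}$, and Proposition \ref{gap} applies.
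\end{proof}

\begin{rema}
Gao and Liu \cite{GL} characterize the strong identity condition of \cite{DGK1}, which governs the smoothing of conformal blocks, by an equivalence between $A_0(V)$-modules and $\N$-gradable $V$-modules as in Theorem \ref{c-6}. The triplet algebras themselves fail that condition \cite{DGK1}. We have not found an earlier observation that such an equivalence can hold for an irrational $C_2$-cofinite vertex operator algebra of CFT type.
\end{rema}

\end{document}
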